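\documentclass[a4paper,10pt]{article}
\usepackage[margin=72pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vep}{\varepsilon}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\rk}{rk}

\title{Poissonian $\ell$-point correlations of $\alpha n^d$ mod $1$\\ for $d\ge(2+o(1))\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

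\begin{document}
\maketitle

\begin{abstract}
Let $P$ be an integer polynomial of degree $d$, for instance $P(n)=n^d$. We prove that $\alpha P(n)$ mod $1$ has Poissonian $\ell$-point correlations for almost all $\alpha$ as soon as $d\ge 2\ell+O(\sqrt{\ell\log\ell})$. The condition $d\ge 6\ell$ is enough for every $\ell$. For monomials, Lutsko, Rome and Technau required $d>(2\ell)^{4\ell}$. We obtain convergence in mean square with a power saving, and for this the constant $2$ is optimal, since mean square convergence fails when $d\le 2\ell-3$. The exceptional $\alpha$ form a set of Hausdorff dimension less than $1$.

The proof follows the lattice of linear relations among values of $P$ as the values are added one at a time. A determinant estimate in a single variable shows that a suitable height of this lattice barely grows on average.
\end{abstract}

\section{Introduction}

\subsection{Poissonian correlations of polynomials mod $1$}

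Let $P\in\Z[X]$ have degree $d\ge2$, let $\alpha\in\R$, and let $\cX_\alpha^P$ be the sequence
\[
x(n):=\alpha P(n) \bmod 1,\qquad n\ge1.
\]
For $\ell\ge2$ and $f\in C_c^\infty(\R^{\ell-1})$, put
\[
R_\ell^N(\alpha,f):=\frac1N\sum_{\vect n\in[N]^\ell}^{*}\ \sum_{\vect k\in\Z^{\ell-1}}
f\big(N(x(n_1)-x(n_2)+k_1),\dots,N(x(n_{\ell-1})-x(n_\ell)+k_{\ell-1})\big),
\]
the starred sum being over tuples with distinct entries. One says that $\cX_\alpha^P$ has \emph{Poissonian $\ell$-point correlations} if $R_\ell^N(\alpha,f)\to\E(f):=\int f$ for every such $f$, as is the case for independent uniform random points.

This is expected for every $d\ge2$, every $\ell$ and almost all $\alpha$; see \cite{RS,RSZ}. The case $\ell=2$ is due to Rudnick and Sarnak \cite{RS} for monomials and to Boca and Zaharescu \cite{BZ} in general. Higher orders were recently reached by Lutsko, Rome and Technau.

\begin{theorem}[\cite{LRT}]\label{thm:LRT}
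If $\ell\ge3$ and $d>(2\ell)^{4\ell}$, then $\alpha n^d$ mod $1$ has Poissonian $\ell$-point correlations for almost all $\alpha$.
\end{theorem}

We replace this condition by a linear one. For integers $s\ge1$ define
\[
\kappa(s):=\begin{cases}(s^{1/3}+1)^3 & \text{if } s<8,\\[2pt]
\min\big\{(s^{1/3}+1)^3,\ (\sqrt s+2\sqrt{\log s})^2\big\}&\text{if } s\ge8.\end{cases}
\]
The function $\kappa$ is increasing, $\kappa(s)=s+O(\sqrt{s\log s})$ for $s\geq 2$, and $\kappa(s)<3(s+2)$ by H\"older's inequality.

\begin{theorem}\label{thm:main}
Let $\ell\ge2$, and let $P\in\Z[X]$ have degree
\[
d>\kappa(2\ell-2)=2\ell+O\big(\sqrt{\ell\log\ell}\,\big).
\]
Then $\cX_\alpha^P$ has Poissonian $\ell$-point correlations for almost all $\alpha$. In particular this holds whenever $d\ge6\ell$.
\end{theorem}

For example, $d\ge23$ suffices for $\ell=4$ and $d\ge48$ for $\ell=10$, where Theorem \ref{thm:LRT} needs $d>8^{16}$ and $d>20^{40}$. Like the results just quoted, Theorem \ref{thm:main} comes from a variance bound. The next theorem shows that our range for this bound is asymptotically optimal, and that the same is true for the mean.

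\begin{theorem}\label{thm:var}
Let $\ell\ge2$. There is a $\delta=\delta(d,\ell)>0$ such that the following hold for $f\in C_c^\infty(\R^{\ell-1})$.
\begin{enumerate}
\item[(i)] If $d>\kappa(2\ell-2)$, then $\int_0^1|R_\ell^N(\alpha,f)-\E(f)|^2\,d\alpha\ll N^{-\delta}$.
\item[(ii)] If $d>\kappa(\ell-1)$, then $\int_0^1R_\ell^N(\alpha,f)\,d\alpha=\E(f)+O(N^{-\delta})$.
\item[(iii)] Suppose $f\ge0$ and $f(\vect 0)>0$. If $d\le2\ell-3$, the integral in (i) does not tend to $0$. If $d\le\ell-3$, the integral in (ii) tends to infinity.
\end{enumerate}
\end{theorem}

Part (iii) is the familiar obstruction from very small $\alpha$, which goes back to \cite{RS}; see also \cite{TW}. It does not rule out almost sure convergence for smaller $d$.

Higher correlations are known for a few other sequences mod $1$. Rudnick and Zaharescu \cite{RZ} treated almost all dilates of lacunary sequences. Technau and Yesha \cite{TY} treated $n^\theta$ for almost all $\theta>4\ell^2-4\ell-1$. Lutsko and Technau \cite{LT} treated $\alpha n^\theta$ for every $\alpha>0$ and small $\theta$, and a wider range of small $\theta$ is announced in \cite{Wang}.

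The power saving in Theorem \ref{thm:var} also limits the size of the exceptional set.

\begin{theorem}\label{thm:dim}
If $d>\kappa(2\ell-2)$, the set of $\alpha$ for which $\cX_\alpha^P$ does not have Poissonian $\ell$-point correlations has Hausdorff dimension strictly less than $1$.
\end{theorem}

Such a set is null for every measure of finite $t$-energy for all $t<1$. Those measures were treated in \cite{LRT} for monomials of degree $d>(8\ell)^{16\ell}$, and the following consequence was obtained there in the same range.

\begin{corollary}
If $d>\kappa(2\ell-2)$, the badly approximable $\alpha$ for which $\cX_\alpha^P$ has Poissonian $\ell$-point correlations form a set of Hausdorff dimension $1$.
\end{corollary}

\begin{proof}
The badly approximable numbers have dimension $1$ by Jarn\'ik's theorem \cite{Jarnik}. Removing a set of smaller dimension does not change this.
\end{proof}

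\subsection{Counting short relations}

Let $u\ge1$ and $s:=u(\ell-1)$. Consider arrays $\vect n=(n_{a,i})\in[N]^{u\times\ell}$ in which each of the $u$ rows has distinct entries, and put
\[
\vect y(\vect n):=\big(P(n_{a,i})-P(n_{a,\ell})\big)_{a\le u,\ i<\ell}\in\Z^s .
\]
Let $\cN_u(N,H)$ be the number of pairs $(\vect n,\vect a)$ with $\vect a\in\Z^s$, $0<|\vect a|\le H$ and $\vect a\cdot\vect y(\vect n)=0$. The mean of $R^N_\ell$ is governed by $\cN_1$ and the variance by $\cN_2$.

\begin{theorem}\label{thm:count}
If $d>\kappa(s)$, there is a $\delta=\delta(d,s)>0$ such that $\cN_u(N,N^{1+\delta})\ll N^{u\ell-\delta}$.
\end{theorem}

The conclusion is false for $d\le s-1$, because Siegel's lemma then gives every $\vect n$ a relation of length $O(N)$.

In \cite{LRT} the vector $\vect a$ is fixed, and $\vect n$ is counted on a diagonal hypersurface following Salberger and Wooley \cite{SW}. In dimension $r$ the determinant method produces exponents involving $d^{-1/r}$, which is why the degree has to be so large. We instead let $\vect a$ vary and count one entry $n$ of $\vect n$ at a time. There are three steps.

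First, we bound the number of $n$ for which $P(n)$ is a value of a given rational function on a box (Proposition \ref{prop:det}). For a quotient of linear forms the bound is the $d$th root of the size of the box, up to $N^\vep$. Second, we show that the values $P(n)$ which create new short relations are covered by a few such rational functions. When several relations appear at once, these functions are bilinear in suitable digit expansions. Third, we combine these counts into an averaging inequality for a height of the relation lattice, which we iterate.

The first step is a form of the determinant method of Bombieri and Pila \cite{BP}, in Heath-Brown's $p$-adic version \cite{HB}. It uses standard monomials as in Broberg \cite{Broberg}, and a filtration by powers of one function of the kind used by Corvaja and Zannier \cite{CZ}. For powers in ordinary arithmetic progressions, compare Bourgain and Demeter \cite{BD}. Our height is built from the canonical filtration of a lattice of Stuhler and Grayson \cite{Grayson}. Its use is modelled on the height inequalities of Eskin, Margulis and Mozes \cite{EMM}.

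\subsection{Nearest neighbor spacing distribution}

Let $G_N(\sigma)$ be the proportion of the $N$ gaps between neighboring points among $x(1),\dots,x(N)$ on $\R/\Z$ that have length at most $\sigma/N$.

\begin{corollary}
Let $K\ge1$ and $d>\kappa(4K)$. For almost all $\alpha$ and all $\sigma>0$,
\[
\sum_{k=1}^{2K}(-1)^{k+1}\frac{\sigma^k}{k!}\le\liminf_{N\to\infty}G_N(\sigma)\le\limsup_{N\to\infty}G_N(\sigma)\le\sum_{k=1}^{2K-1}(-1)^{k+1}\frac{\sigma^k}{k!}.
\]
\end{corollary}

\begin{proof}
We argue as in \cite[Appendix A]{KR}. Let $Z_n$ count the $m\in[N]\setminus\{n\}$ with $x(m)-x(n)\in[0,\sigma/N]$ mod $1$. Theorem \ref{thm:main} gives $N^{-1}\sum_n\binom{Z_n}{k}\to\sigma^k/k!$ for $k\le2K$. It also shows that only $o(N)$ points coincide with another, so $G_N(\sigma)=N^{-1}\#\{n:Z_n\ge1\}+o(1)$. Now apply Bonferroni's inequalities.
\end{proof}

Thus about $d/2$ terms of the Taylor series of $1-e^{-\sigma}$ are available. Theorem \ref{thm:LRT} gives $O(\log d/\log\log d)$ terms.

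\subsection{Further directions}

We do not determine the exact threshold for mean square convergence, which we expect to be $d\ge2\ell-2$. The secondary term in $\kappa$ comes from one place. For a bilinear form on two boxes of sizes $N^A$ and $N^B$, Proposition \ref{prop:det} gives the exponent $(\sqrt A+\sqrt B)^2/d$, where one would hope for $(A+B)/d$.

Almost sure convergence for all $d\ge2$ also remains open. By Theorem \ref{thm:var}(iii), it cannot be proved for $d\le2\ell-3$ by bounding the variance over the whole of $[0,1]$.

\subsection*{Notation}

We write $[N]=\{1,\dots,N\}$, $e(t)=e^{2\pi it}$ and $t_+=\max(t,0)$. The Euclidean norm is $|\cdot|$, and $\widehat f(\boldsymbol\xi)=\int f(\vect x)e(-\vect x\cdot\boldsymbol\xi)\,d\vect x$. The integer $N$ is always large. Constants implied by $\ll$ may depend on $P,\ell,u,f$ and $\vep$. Constants in $O(\vep)$ and $O(\sqrt\vep)$ do not depend on $\vep$. Lattices need not have full rank, and the zero lattice has determinant $1$.

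\medskip
\noindent\textbf{Plan of the paper:} Section \ref{s:count} contains the proof of Theorem \ref{thm:count}. We deduce Theorem \ref{thm:var} in Section \ref{s:var}, and Theorems \ref{thm:main} and \ref{thm:dim} in Section \ref{s:dim}.

\section{Proof of Theorem \ref{thm:count}}\label{s:count}

\subsection{A determinant estimate}

\begin{proposition}\label{prop:det}
Let $C\ge1$, $\vep>0$ and $m\le C$. For $1\le\nu\le m$ let $w_\nu\ge1/C$ and $1\le H_\nu\le N^C$. Let $U,V\in\Z[Z_1,\dots,Z_m]$ have coefficients of size at most $N^C$ and involve only monomials $Z^I$ of weight $\vect w\cdot I\le1$. Let $\cS$ be the set of $n\in[N]$ such that
\[
V(\vect z)P(n)=U(\vect z),\qquad V(\vect z)\neq0,
\]
for some $\vect z\in\Z^m$ with $|z_\nu|\le H_\nu$ for all $\nu$. Then
\[
\#\cS\ll_{P,C,\vep}QN^\vep,\qquad\text{where}\quad Q:=\prod_\nu H_\nu^{1/(dw_\nu)}.
\]
\end{proposition}

\begin{proof}
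Choose one vector $\vect z(n)$ for each $n\in\cS$, and fix $n_0\in\cS$. We will show that $n_0$ is the only element of $\cS$ in its residue class to some modulus taken from a short list. Note that $Q\le N^{C^3}$. Fix an integer $K$ with
\begin{equation}\label{eq:K}
\vep\Big(\frac{K}{C+1}-1\Big)\ge C^3+2 .
\end{equation}

\emph{Step 1: a filtration.} For integers $0\le k\le K$, let $\cP_k$ be the group of integer combinations of the monomials $X^iZ^I$ with $0\le i<d$ and $\vect w\cdot I\le k$. The rank of $\cP_K$ is at most an integer $R=R(d,C,\vep)$. Given $\cT\subseteq\cS\setminus\{n_0\}$, evaluation at the points $(n,\vect z(n))$ is a homomorphism $\cP_K\to\Z^{\cT}$. Let $\cI(\cT)$ be its kernel, and let $M_k$ be the image of $\cP_k$.

Let $c$ be the leading coefficient of $P$. For $0\le i<d$, division with remainder gives
\[
c^d(X-n_0)^dX^i=P(X)A_i(X)+B_i(X)
\]
with $A_i,B_i\in\Z[X]$ of degree less than $d$. Define $T:\cP_{k-1}\to\cP_k$ by $T(X^iZ^I)=(UA_i+VB_i)Z^I$. After evaluation, $T$ becomes multiplication by
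\[
\psi(n):=c^d(n-n_0)^d\,V(\vect z(n)),
\]
which vanishes nowhere on $\cT$. Hence $\psi M_{k-1}\subseteq M_k$ and
\begin{equation}\label{eq:quot}
M_k/\psi M_{k-1}\cong\cP_k/\big((\cI(\cT)\cap\cP_k)+T\cP_{k-1}\big).
\end{equation}
Call a prime \emph{bad} if it divides the order of the torsion subgroup of \eqref{eq:quot} for some $1\le k\le K$. The set of bad primes depends on $\cT$ only through $\cI(\cT)$.

By Cramer's rule, $\cI(\cT)\cap\cP_k$ has a subgroup of finite index generated by polynomials with coefficients $N^{O(1)}$. The group $T\cP_{k-1}$ also has such generators. The order of the torsion subgroup divides a non-zero minor formed from these generators. So the product of the bad primes is at most $N^{C_1}$, with $C_1=C_1(P,C,\vep)$.

\emph{Step 2: the determinant.} Suppose that $q>QN^\vep$ is squarefree, has no bad prime factor, and divides $n-n_0$ for every $n\in\cT$. We claim that $\cT$ is empty. Suppose it is not.

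Order the monomials of $\cP_K$ by $\vect w\cdot I$, breaking ties lexicographically. Call a monomial \emph{standard} if, as a function on $\cT$, it is not a rational combination of earlier ones. Let $\cD$ be the set of standard monomials, and put
\[
\rho:=\#\cD\ge1,\qquad \Sigma:=\sum_{X^iZ^I\in\cD}(K-\vect w\cdot I).
\]
The standard monomials of weight at most $k$ form a basis of $M_k\otimes\Q$. Therefore
\begin{equation}\label{eq:ranks}
\sum_{k=0}^{K-1}\rk M_k=\sum_{\cD}\big(K-\lceil\vect w\cdot I\rceil\big)\ge\Sigma-\rho .
\end{equation}
The order is compatible with multiplication by $Z_\nu$, so $\cD$ is closed under division by $Z_\nu$. Split $\cD$ into strings on which $I_\nu$ runs through $0,1,\dots,L$ and the other exponents are fixed. On such a string $K-\vect w\cdot I\ge w_\nu(L-I_\nu)$. Summing, we obtain
\begin{equation}\label{eq:strings}
w_\nu\sum_{\cD}I_\nu\le\Sigma\quad\text{for each }\nu,\qquad\text{and so}\qquad K\rho\le(m+1)\Sigma .
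\end{equation}

Choose $\rho$ elements of $\cT$ at which the determinant $\Delta$ of the standard monomials is non-zero. By \eqref{eq:strings}, $|\Delta|\le\rho!\,N^{d\rho}Q^{d\Sigma}$. Now let $p\mid q$ be prime. The successive quotients of
\[
M_K\supseteq\psi M_{K-1}\supseteq\dots\supseteq\psi^KM_0\supseteq0
\]
have no $p$-torsion. After localising at $p$, the group $M_K$ therefore has a basis adapted to this chain. Every function in $\psi^iM_{K-i}$ is divisible by $p^{di}$. Expressing the standard monomials in this basis and using \eqref{eq:ranks}, we see that the exponent of $p$ in $\Delta$ is at least $d(\Sigma-\rho)$. Thus $q^{d(\Sigma-\rho)}\le|\Delta|$, which gives
\[
(q/Q)^{\Sigma/\rho-1}\le\rho NQ\le N^{C^3+2}.
\]
Since $\Sigma/\rho\ge K/(C+1)$, this contradicts \eqref{eq:K} and proves the claim.

\emph{Step 3: avoiding the bad primes.} The difficulty is that $\cT$, and hence the set of bad primes, depends on $q$. We find many moduli that share the same kernel $\cI(\cT)$.

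Put $\eta:=\vep/(R+1)$, and let $t_0=O(1)$ be the least integer with $N^{\eta t_0}>QN^\vep$. Fix, independently of $n_0$, a set $\Pi$ of primes in $[N^\eta,2N^\eta]$ whose cardinality is a sufficiently large constant. For $J\subseteq\Pi$ put
\[
q_J:=\prod_{p\in J}p,\qquad\cT_J:=\{n\in\cS\setminus\{n_0\}:q_J\mid n-n_0\},\qquad\cI_J:=\cI(\cT_J).
\]
The groups $\cI_J$ are primitive in $\cP_K$ and increase with $J$. By Ramsey's theorem there is a set $\Pi'\subseteq\Pi$, with $\#\Pi'\ge t_0+R+1+C_1/\eta$, such that $\rk\cI_J$ depends only on $\#J$ for $J\subseteq\Pi'$ with $\#J\le t_0+R+1$. These ranks lie in $[0,R]$. So for some $t\in[t_0,t_0+R]$ the ranks for $\#J=t$ and $\#J=t+1$ agree.

If two $t$-element sets $J,J'\subseteq\Pi'$ differ by the exchange of one prime, it follows that $\cI_J=\cI_{J\cup J'}=\cI_{J'}$. Hence all $t$-element subsets of $\Pi'$ have the same kernel, and so the same bad primes. At most $C_1/\eta$ of these lie in $\Pi'$, so some $t$-element set $J$ avoids them. By Step 2, $\cT_J$ is empty.

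Thus every $n_0\in\cS$ is alone in its class modulo $q_J$ for some $J\subseteq\Pi$ with $\#J\le t_0+R$. It follows that
\[
\#\cS\le\sum_{\#J\le t_0+R}q_J\ll N^{\eta(t_0+R)}\le QN^{2\vep}.\qedhere
\]
\end{proof}

\subsection{Relation lattices}

We use two standard facts from the geometry of numbers; see \cite{Cassels,Grayson}. First, every lattice $\Lambda$ of bounded rank has a \emph{reduced basis} $(\vect b_i)$. Its lengths are comparable to the successive minima, and
\[
\det\Lambda\le\prod_i|\vect b_i|\ll\det\Lambda,\qquad\Big|\sum_ic_i\vect b_i\Big|\gg\max_i|c_i\vect b_i| .
\]
Second, let $\Lambda^*\subseteq\Z^j$ be primitive, and let $\pi$ be the orthogonal projection onto its orthogonal complement. For every $\Lambda\subseteq\Z^j$ the image $\pi\Lambda$ is a lattice, and
\begin{equation}\label{eq:submod}
\frac{\det(\Lambda+\Lambda^*)}{\det\Lambda^*}=\det\pi\Lambda\le\frac{\det\Lambda}{\det(\Lambda\cap\Lambda^*)} .
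\end{equation}

For $\vect y\in\Z^j$ let $\Gamma(\vect y):=\{\vect a\in\Z^j:\vect a\cdot\vect y=0\}$. For $\gamma>0$ and a lattice $\Gamma\subseteq\Z^j$ put
\[
h(\Lambda):=\frac{\log\det\Lambda}{\log N},\qquad\phi_\gamma(\Lambda):=\rk\Lambda-\gamma h(\Lambda),\qquad F_\Gamma(\gamma):=\max_{\Lambda\subseteq\Gamma}\phi_\gamma(\Lambda).
\]
The function $F_\Gamma$ is a maximum of at most $j+1$ affine functions, one for each rank. It is convex and takes values in $[0,j]$. The number of vectors of $\Gamma$ of length at most $N$ has order $N^{F_\Gamma(1)}$. Our main estimate allows a value of $\gamma$ below $1$.

\begin{proposition}\label{prop:moment}
Let $d>\kappa(s)$. There is a $\gamma_*=\gamma_*(d,s)<1$ such that, uniformly for integers $|b_1|,\dots,|b_s|\le N^{d+1}$,
\[
\sum_{n_1,\dots,n_s\in[N]}N^{F_{\Gamma(P(n_1)-b_1,\dots,P(n_s)-b_s)}(\gamma_*)}\ll N^{s+\vep}.
\]
\end{proposition}

We begin by fixing $D,\lambda>0$ such that
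\begin{equation}\label{eq:gstar}
\gamma_*:=\frac sD+\frac1\lambda<1
\end{equation}
and one of the following holds:
\begin{align}
&d\ge(\sqrt D+\sqrt\lambda)^2,\label{eq:caseA}\\
&D\ge4\lambda\quad\text{and}\quad d\ge D+\lambda\Big(6+4\log\frac{D}{4\lambda}\Big).\label{eq:caseB}
\end{align}
To see that this is possible, take $\lambda=1+t$ and $D$ slightly larger than $D_0:=s(1+1/t)$, so that \eqref{eq:gstar} holds. If $t=s^{1/3}$, then $(\sqrt{D_0}+\sqrt\lambda)^2=(s^{1/3}+1)^3$. If $s\ge8$ and $t=\sqrt{s/\log s}$, then $D_0/(4\lambda)=\frac14\sqrt{s\log s}\ge1$ and
\[
6+4\log\frac{D_0}{4\lambda}\le2\log s+2\log\log s+\tfrac12\le3\log s .
\]
In this case $D_0+3\lambda\log s\le(\sqrt s+2\sqrt{\log s})^2$. So $d>\kappa(s)$ permits one of the two choices. In both, $D\le d$.

\subsection{Adding one variable}

Fix $0\le j<s$. Fix also $\vect y\in\Z^j$ and $b\in\Z$ of size at most $N^{d+2}$. We identify $\Z^j$ with $\Z^j\times\{0\}\subset\Z^{j+1}$, and write
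\[
\Gamma:=\Gamma(\vect y),\qquad\Gamma_n:=\Gamma(\vect y,P(n)-b),\qquad\zeta_n:=1+F_\Gamma-F_{\Gamma_n},\qquad\gamma_0:=\frac{j+1}{D}.
\]
Since $\Gamma=\Gamma_n\cap\Z^j$, we have $\zeta_n\le1$. A small value of $\zeta_n$ means that $n$ creates many new relations, and we will show that this is rare.

Call $\gamma>0$ \emph{regular} if $F_\Gamma$ and all the $F_{\Gamma_n}$ with $n\in[N]$ are differentiable at $\gamma$. This excludes finitely many values. For regular $\gamma$, let $\Lambda^*\subseteq\Gamma$ maximise $\phi_\gamma$. Then $\Lambda^*$ is primitive, and
\[
h^*=h^*(\gamma):=h(\Lambda^*)=-F_\Gamma'(\gamma)\in[0,j/\gamma].
\]
Let $\pi$ be the orthogonal projection of $\R^{j+1}$ onto the orthogonal complement of $\Lambda^*$. By maximality,
\begin{equation}\label{eq:stable}
h(\Lambda)\ge(\rk\Lambda)/\gamma\qquad\text{for every }\Lambda\subseteq\pi\Gamma .
\end{equation}

\begin{lemma}\label{lem:structure}
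Let $\gamma$ be regular and $\zeta_n(\gamma)<1$. There are an integer $0\le r\le j$, numbers $k_0\ge0$ and $k_1,\dots,k_r\ge1/\gamma$, and vectors $\vect p_1,\dots,\vect p_r\in\pi\Gamma$ and $\vect v\in\pi\Gamma_n$ with $v_{j+1}\ne0$, such that
\begin{equation}\label{eq:v}
|\vect p_i|\ll N^{k_i},\qquad\Big|\vect v-\sum_{i=1}^r\xi_i\vect p_i\Big|\le N^{k_0}\quad\text{for some }\xi_i\in[0,1),
\end{equation}
and
\begin{equation}\label{eq:zeta}
\zeta_n(\gamma)=\gamma k_0+\sum_{i=1}^r(\gamma k_i-1),\qquad\zeta_n'(\gamma)=\sum_{i=0}^rk_i .
\end{equation}
Consequently every $\zeta_n$ is non-decreasing and takes values in $[0,1]$.
\end{lemma}

\begin{proof}
Let $\Lambda\subseteq\Gamma_n$ maximise $\phi_\gamma$. By \eqref{eq:submod},
\[
\phi_\gamma(\Lambda+\Lambda^*)\ge\phi_\gamma(\Lambda)+\phi_\gamma(\Lambda^*)-\phi_\gamma(\Lambda\cap\Lambda^*)\ge\phi_\gamma(\Lambda),
\]
so we may assume $\Lambda\supseteq\Lambda^*$. Then $\zeta_n(\gamma)=1-\phi_\gamma(\pi\Lambda)$ and $\zeta_n'(\gamma)=h(\pi\Lambda)$.

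As $\zeta_n(\gamma)<1$, the lattice $\Lambda$ is not contained in $\Gamma$. The map $\pi$ preserves the last coordinate. Hence $\pi\Lambda=\Lambda_0\oplus\Z\vect v$, where $\Lambda_0\subseteq\pi\Gamma$ and $v_{j+1}$ is a non-zero integer. Let $N^{k_0}\ge1$ be the distance from $\vect v$ to the span of $\Lambda_0$, and let $\vect p_1,\dots,\vect p_r$ be a reduced basis of $\Lambda_0$.

By \eqref{eq:stable} we have $|\vect p_i|\ge N^{1/\gamma}$ and $N^{r/\gamma}\le\det\Lambda_0\le\prod|\vect p_i|$. So we can choose $k_i$ with $N^{1/\gamma}\le N^{k_i}\le|\vect p_i|$ and $k_1+\dots+k_r=h(\Lambda_0)$. Since $\prod|\vect p_i|\ll\det\Lambda_0$, this forces $|\vect p_i|\ll N^{k_i}$. Translating $\vect v$ by an element of $\Lambda_0$ gives \eqref{eq:v}, and $h(\pi\Lambda)=k_0+h(\Lambda_0)$ gives \eqref{eq:zeta}.

At a regular point with $\zeta_n=1$ we have $\zeta_n'=0$, since $\zeta_n\le1$. Thus $\zeta_n\ge0$ and $\zeta_n'\ge0$ at all regular points, and the last assertion follows by continuity.
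\end{proof}

Let $(\vect e_m)_{m\ge1}$ be a reduced basis of $\pi\Gamma$, and write $|\vect e_m|=N^{h_m}$. Then $h_m\ge1/\gamma$ by \eqref{eq:stable}. In the situation of Lemma \ref{lem:structure}, define
\[
A(k):=\sum_m(k-h_m)_+,\qquad\cC_n(\gamma):=h^*+(j+1)k_0+\sum_{i=1}^r\Big(\sqrt{A(k_i)}+\sqrt{k_i}\Big)^2 .
\]

\begin{lemma}\label{lem:digits}
Uniformly in $\vect y$, $b$ and regular $\gamma\ge\gamma_0$,
\[
\sum_{n\in[N]:\ \zeta_n(\gamma)<1}N^{-\cC_n(\gamma)/d}\ll N^\vep .
\]
\end{lemma}

\begin{proof}
Let $0<\vep<1$ and $B:=\lceil N^\vep\rceil$. Sort the $n$ into classes according to $r$ and the numbers $\tilde k_i:=\vep\lceil k_i/\vep\rceil$ for $0\le i\le r$. By \eqref{eq:zeta} we have $k_i\le2/\gamma\le2D$, so there are $O_\vep(1)$ classes. Fix one. We will write the vectors $\vect v$ of this class as values of a single polynomial map.

The lattice $\cL:=\pi\Z^{j+1}$ has determinant $N^{-h^*}$ and is generated by vectors of length at most $1$. So a reduced basis $(\vect g_\iota)$ of $\cL$ satisfies $|\vect g_\iota|\ll1$ and $\prod|\vect g_\iota|\ge N^{-h^*}$. In particular, every $\vect x$ in the span of $\cL$ lies within $O(1)$ of some point $\langle\vect x\rangle\in\cL$.

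Consider one term $\xi_i\vect p_i$ of \eqref{eq:v}. The coordinate of $\vect p_i$ along $\vect e_m$ is an integer of size $O(N^{\tilde k_i-h_m})$. In base $B$ it has at most $t_m:=\lceil(\tilde k_i-h_m)_+/\vep\rceil+1$ digits. Expand $\xi_i$ to $t_0:=\tilde k_i/\vep$ places in base $B$. This gives integers $z_{m,a}$ and $z'_{a'}$ of size at most $B$ with
\[
\vect p_i=\sum_m\sum_{0\le a<t_m}z_{m,a}B^a\vect e_m,\qquad\xi_i=\sum_{1\le a'\le t_0}z'_{a'}B^{-a'}+O(N^{-\tilde k_i}).
\]
Multiplying out and rounding, we obtain
\begin{equation}\label{eq:bilinear}
\xi_i\vect p_i=\sum_{m,a,a'}z_{m,a}\,z'_{a'}\,\langle B^{a-a'}\vect e_m\rangle+O_\vep(B^2).
\end{equation}
The coefficients of this bilinear expression lie in $\cL$ and do not depend on $n$.

Put $t:=\sum_{m\ge1}t_m$. Give each $z_{m,a}$ the weight $\sqrt t/(\sqrt t+\sqrt{t_0})$ and each $z'_{a'}$ the weight $\sqrt{t_0}/(\sqrt t+\sqrt{t_0})$. Every monomial in \eqref{eq:bilinear} then has weight $1$. The reciprocals of the weights add up to $(\sqrt t+\sqrt{t_0})^2$, and
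\begin{equation}\label{eq:cost1}
B^{(\sqrt t+\sqrt{t_0})^2}\ll N^{(\sqrt{A(k_i)}+\sqrt{k_i})^2+O(\sqrt\vep)},
\end{equation}
because $\vep t\le A(k_i)+O(\vep)$ and $\vep t_0\le k_i+\vep$.

Do this for each $i$ with separate variables, and subtract the $r$ bilinear expressions from $\vect v$. What remains is a vector of $\cL$ of length $\ll N^{\tilde k_0}B^2$. Its coordinates in the basis $(\vect g_\iota)$ are bounded by numbers $H_\iota\ge1$ with $H_\iota\ll N^{\tilde k_0}B^2/|\vect g_\iota|$. We take these coordinates as further variables of weight $1$, and note that
\begin{equation}\label{eq:cost2}
\prod_\iota H_\iota\ll N^{h^*+(j+1)k_0+O(\vep)} .
\end{equation}
We have now written $\vect v=\vect W(\vect z)$, where $\vect W$ is a polynomial with coefficients in $\cL$ and monomials of weight $1$. It is the same polynomial for every $n$ in the class.

The linear forms $\vect x\mapsto x_{j+1}$ and $\vect x\mapsto\vect x\cdot(-\vect y,b)$ vanish on $\Lambda^*$. They are therefore unchanged by $\pi$, and they take integer values on $\cL$. Composing them with $\vect W$ gives integer polynomials $V$ and $U$ respectively. Since $\vect v\in\pi\Gamma_n$, we have $V(\vect z)P(n)=U(\vect z)$, and $V(\vect z)=v_{j+1}\ne0$.

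The number of variables and the reciprocals of the weights are $O_\vep(1)$. The coefficients and ranges are $N^{O(1)}$, since $|\vect e_m|\ll\det\Gamma\le\max(1,|\vect y|)$ and $h^*\le D$. So Proposition \ref{prop:det} applies. By \eqref{eq:cost1} and \eqref{eq:cost2}, the class has $\ll N^{\cC_n(\gamma)/d+O(\sqrt\vep)}$ elements, for each $n$ in it. As $\vep$ is arbitrary, the lemma follows.
\end{proof}

The quantity $\cC_n$ involves $\sum k_i=\zeta_n'$, which can be much larger than $\zeta_n$ at a single $\gamma$. It cannot be so on average. Let $\mu$ be the probability measure $\lambda e^{-\lambda(\gamma-\gamma_0)}\,d\gamma$ on $[\gamma_0,\infty)$, and put $\bar\zeta_n:=\int\zeta_n\,d\mu$. As $\zeta_n$ is non-negative and non-decreasing,
\begin{equation}\label{eq:avg}
\int\zeta_n'\,d\mu\le\lambda\bar\zeta_n,\qquad\zeta_n(\gamma)\,e^{-\lambda(\gamma-\gamma_0)}\le\bar\zeta_n\quad(\gamma\ge\gamma_0).
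\end{equation}
The first inequality is an integration by parts. The second follows by integrating over $[\gamma,\infty)$ only.

\begin{lemma}\label{lem:cost}
For each $n\in[N]$ there is a function $\Theta_n\ge D\zeta_n$ on the regular $\gamma\ge\gamma_0$ such that $\Theta_n\ge\cC_n$ wherever $\zeta_n<1$, and
\[
\int\Theta_n\,d\mu\le\int h^*\,d\mu+d\,\bar\zeta_n .
\]
\end{lemma}

\begin{proof}
Suppose $\zeta_n(\gamma)<1$. Let $k$ be one of $k_1,\dots,k_r$, and put $\tau:=\gamma k-1$, which lies in $[0,1]$ by \eqref{eq:zeta}. Since $j+1\le D\gamma$, we have
\begin{equation}\label{eq:trivial}
(j+1)k_0\le D\gamma k_0,\qquad A(k)\le j(k-1/\gamma)\le D\tau .
\end{equation}

Suppose first that \eqref{eq:caseA} holds. Put $w:=\sqrt D/(\sqrt D+\sqrt\lambda)$ and
\[
\Theta_n:=h^*+\frac{D\zeta_n}{w}+\frac{\zeta_n'}{1-w}.
\]
The inequality $(\sqrt A+\sqrt k)^2\le A/w+k/(1-w)$, together with \eqref{eq:zeta} and \eqref{eq:trivial}, gives $\cC_n\le\Theta_n$. The integral bound follows from \eqref{eq:avg}, since $D/w+\lambda/(1-w)=(\sqrt D+\sqrt\lambda)^2\le d$.

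Now suppose that \eqref{eq:caseB} holds. We use the fact that the bound for $A(k)$ in \eqref{eq:trivial} can be close to sharp only for a short range of $\gamma$. The function
\[
\omega(t):=tF_\Gamma(1/t)=\max_{\Lambda\subseteq\Gamma}\big(t\rk\Lambda-h(\Lambda)\big)
\]
is convex with slopes in $[0,j]$, and $\omega'(1/\gamma)=\rk\Lambda^*$. Apply Hadamard's inequality to the lattice spanned by the $\vect e_m$ with $h_m<k$, and take its preimage in $\Gamma$. This gives
\[
A(k)\le\omega(k)-(k\rk\Lambda^*-h^*)=\int_{1/\gamma}^k\big(\omega'(t)-\omega'(1/\gamma)\big)\,dt .
\]
Choose $\beta\in[0,\infty]$, depending only on $\Gamma$, such that $\omega'\le j/2$ below $\beta$ and $\omega'>j/2$ above $\beta$. Regularity gives $1/\gamma\ne\beta$. The integrand is at most $j$, and it is at most $j/2$ unless $1/\gamma<\beta<t$.

If $\beta\notin(1/\gamma,k)$, then $A(k)\le D\tau/2$, so $(\sqrt{A(k)}+\sqrt k)^2\le D\tau+2k$. If $\beta\in(1/\gamma,k)$, put $\theta:=\gamma\beta-1>0$. Then $A(k)\le D(\tau-\theta/2)$. Since $k\le2/\gamma$ and $\gamma\theta\ge\gamma-1/\beta$, we also have
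\[
2\sqrt{A(k)k}\le2\sqrt{\frac{2D\tau}{\gamma}}\le\frac{D\theta}{2}+\frac{4\tau}{\gamma\theta}\le\frac{D\theta}2+\frac{4\tau}{\gamma-1/\beta}.
\]
In every case $(\sqrt{A(k)}+\sqrt k)^2\le2D\tau+2k$ by \eqref{eq:trivial}. Together these bounds give
\[
\big(\sqrt{A(k)}+\sqrt k\big)^2\le(D+E(\gamma))\tau+2k,\qquad
E(\gamma):=\begin{cases}\min\big(D,\frac{4}{\gamma-1/\beta}\big)&\text{if }\gamma>1/\beta,\\0&\text{otherwise.}\end{cases}
\]
Hence $\cC_n\le\Theta_n:=h^*+(D+E)\zeta_n+2\zeta_n'$. By the second part of \eqref{eq:avg},
\[
\int E\zeta_n\,d\mu\le4\lambda\bar\zeta_n+\lambda\bar\zeta_n\int_0^\infty(E(\gamma)-4\lambda)_+\,d\gamma\le\lambda\bar\zeta_n\Big(4+4\log\frac D{4\lambda}\Big).
\]
The first part of \eqref{eq:avg} and \eqref{eq:caseB} now give the integral bound.
\end{proof}

For a lattice $\Gamma'\subseteq\Z^i$ define its height by
\[
\Phi_i(\Gamma'):=\int_0^\infty F_{\Gamma'}\Big(\frac iD+t\Big)\lambda e^{-\lambda t}\,dt .
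\]

\begin{lemma}\label{lem:step}
Uniformly in $\vect y$ and $b$,
\[
\sum_{n\in[N]}N^{\Phi_{j+1}(\Gamma_n)}\ll N^{1+\vep+\Phi_j(\Gamma)}.
\]
\end{lemma}

\begin{proof}
Let $\cS:=\{n\in[N]:\zeta_n(\gamma_0)<1\}$. For $n\in\cS$, a lattice $\Lambda\subseteq\Gamma_n$ maximising $\phi_{\gamma_0}$ is not contained in $\Gamma$. Deleting a vector $\vect a$ from a reduced basis of $\Lambda$ lowers the rank by $1$ and divides the determinant by $\gg|\vect a|$. By maximality, $|\vect a|\ll N^{1/\gamma_0}$. One of these basis vectors has $a_{j+1}\ne0$, and it satisfies $a_{j+1}P(n)=\vect a\cdot(-\vect y,b)$. Proposition \ref{prop:det}, with $j+1$ variables of weight $1$, gives
\[
\#\cS\ll N^{(j+1)/(d\gamma_0)+\vep}=N^{D/d+\vep}.
\]

Let $\gamma\ge\gamma_0$ be regular. If $\zeta_n(\gamma)=1$, then $\Theta_n(\gamma)\ge D$. We use the last bound for these $n$ and Lemma \ref{lem:digits} for the others, and find that
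\[
\sum_{n\in\cS}N^{-\Theta_n(\gamma)/d}\ll N^\vep .
\]
Integrate this against $\mu$. Jensen's inequality and Lemma \ref{lem:cost} give
\[
\sum_{n\in\cS}N^{-\bar\zeta_n}\ll N^{\vep+\frac1d\int h^*d\mu}.
\]
The same bound holds for the sum over all $n\in[N]$, since $\bar\zeta_n=1$ for $n\notin\cS$.

Finally, $\Phi_{j+1}(\Gamma_n)=1-\bar\zeta_n+\int F_\Gamma\,d\mu$. As $D\le d$, we have
\[
F_\Gamma(\gamma)+\frac{h^*(\gamma)}{d}\le\phi_{\gamma-1/D}(\Lambda^*)\le F_\Gamma(\gamma-1/D)
\]
for regular $\gamma>\gamma_0$. The $\mu$-integral of the right side is $\Phi_j(\Gamma)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moment}]
Apply Lemma \ref{lem:step} to $n_s,n_{s-1},\dots,n_1$ in turn. Since $\Phi_0=0$, the sum of $N^{\Phi_s}$ over $[N]^s$ is $\ll N^{s+s\vep}$. By convexity, $\Phi_s(\Gamma')\ge F_{\Gamma'}(s/D+1/\lambda)=F_{\Gamma'}(\gamma_*)$ for every $\Gamma'\subseteq\Z^s$.
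\end{proof}

\subsection{Completion of the count}

Proposition \ref{prop:moment} saves a power of $N$ unless the short relations generate a lattice of very small determinant. There are few such lattices, and we treat them individually.

\begin{lemma}\label{lem:fixed}
Let $\Lambda\subseteq\Z^s$ have rank $r\ge1$. The number of arrays $\vect n\in[N]^{u\times\ell}$ with distinct entries in each row and $\Lambda\subseteq\Gamma(\vect y(\vect n))$ is $O(N^{u\ell-r-1/2+\vep})$, uniformly in $\Lambda$.
\end{lemma}

\begin{proof}
Label the entries of $\vect n$ by a single index. The condition consists of $r$ independent linear equations in the values $P(n_i)$. After elimination they read
\[
P(n_i)=\sum_{m\in J}c_{im}P(n_m)\qquad(i\notin J),
\]
where $\#J=u\ell-r$ and $c_{im}\in\Q$. The entries indexed by $J$ determine the others up to $O(1)$ choices. Fix one $i\notin J$. The indicator vector of each row solves the linear system, so the coefficients $c_{im}$ with $m$ in the row of $i$ add up to $1$.

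If only one $c_{im}$ is non-zero, the equation is therefore $P(n_i)=P(n_m)$, with $n_i\ne n_m$. It has $O(1)$ solutions in positive integers, and the count is $O(N^{u\ell-r-1})$.

Otherwise let $c:=c_{im}$ and $c_{im'}$ be non-zero, with $m\ne m'$. Fix the entries indexed by $J\setminus\{m\}$. Then $(n_i,n_m)$ lies on a curve $P(X)-cP(Y)=c'$. If this curve contains a line over $\mathbb C$, then $P(aY+a')=cP(Y)+c'$ identically for some $a,a'$. The two leading coefficients give $a^d=c$ and determine $a'$ from $a$. So this happens for at most $d$ values of $c'$. Given the other entries, these arise from $O(1)$ values of $n_{m'}$, and they contribute $O(N^{u\ell-r-1})$.

For the remaining $c'$, every component of the curve has degree at least $2$. Bombieri and Pila \cite{BP} proved that an absolutely irreducible real plane curve of degree $g\ge2$ has $O_{g,\vep}(N^{1/g+\vep})$ points in $[N]^2$. A component not defined over $\R$ has $O(1)$ real points, by B\'ezout's theorem. Hence there are $O(N^{1/2+\vep})$ choices of $n_m$, as required.
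\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $H:=N^{1+\delta}$ and $\eta:=1/(4s^2)$. Given $\vect n$, let $\Lambda$ be the lattice generated by the vectors of $\Gamma(\vect y(\vect n))$ of length at most $H$. Only $\vect n$ with $r:=\rk\Lambda\ge1$ contribute. All successive minima of $\Lambda$ are at most $H$, so the number of these vectors is
\[
\ll H^r/\det\Lambda\le N^{s\delta+r-h(\Lambda)} .
\]
If $h(\Lambda)\ge\eta$, then $r-h(\Lambda)\le F_{\Gamma(\vect y(\vect n))}(\gamma_*)-(1-\gamma_*)\eta$. Fix the last entry of each row and apply Proposition \ref{prop:moment} to the other $s$ entries. These $\vect n$ contribute
\[
\ll N^{u\ell-(1-\gamma_*)\eta+s\delta+\vep}.
\]
If $h(\Lambda)<\eta$, then $\Lambda$ has a basis of integer vectors of length $O(N^\eta)$. There are $O(N^{s^2\eta})=O(N^{1/4})$ such lattices. By Lemma \ref{lem:fixed} they contribute $\ll N^{u\ell-1/4+s\delta+\vep}$. The theorem follows on taking $\delta$ and $\vep$ small.
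\end{proof}

\section{Proof of Theorem \ref{thm:var}}\label{s:var}

The passage from counting to correlations is that of \cite{RS,LRT}. For $\vect n\in[N]^\ell$ and $\vect b\in\Z^{\ell-1}$ we have
\[
\sum_{i<\ell}b_i\big(P(n_i)-P(n_{i+1})\big)=\vect a(\vect b)\cdot\vect y(\vect n),\qquad\vect a(\vect b):=(b_1,b_2-b_1,\dots,b_{\ell-1}-b_{\ell-2}).
\]
The map $\vect b\mapsto\vect a(\vect b)$ is an automorphism of $\Z^{\ell-1}$. Poisson summation in $\vect k$ gives
\[
R_\ell^N(\alpha,f)=\frac1{N^\ell}\sum_{\vect n\in[N]^\ell}^*\ \sum_{\vect b\in\Z^{\ell-1}}\widehat f\Big(\frac{\vect b}N\Big)\,e\big(\alpha\,\vect a(\vect b)\cdot\vect y(\vect n)\big).
\]
Let $\delta\le1$ be as in Theorem \ref{thm:count}, with $u=2$ for (i) and $u=1$ for (ii). The term $\vect b=\vect 0$ equals $\E(f)+O(1/N)$. The terms with $|\vect b|>N^{1+\delta/2}$ contribute $O(1/N)$, since $\widehat f$ decays rapidly. Let $\mathcal E(\alpha)$ be the sum of the remaining terms. By orthogonality,
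\[
\int_0^1|\mathcal E(\alpha)|^2\,d\alpha\ll\frac{\cN_2(N,N^{1+\delta})}{N^{2\ell}},\qquad\int_0^1\mathcal E(\alpha)\,d\alpha\ll\frac{\cN_1(N,N^{1+\delta})}{N^{\ell}} .
\]
Parts (i) and (ii) now follow from Theorem \ref{thm:count}.

For (iii), let $c>0$ be small and $0\le\alpha\le cN^{-d-1}$. All $N$ points then lie within $O(c/N)$ of $0$, so $R_\ell^N(\alpha,f)\gg N^{\ell-1}$. Hence the integral in (i) is $\gg N^{2\ell-3-d}$, and the integral in (ii) is $\gg N^{\ell-2-d}$. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:dim}}\label{s:dim}

It suffices to prove Theorem \ref{thm:dim}, and by periodicity we may take $\alpha\in[0,1]$. Let $\delta\le1$ be as in Theorem \ref{thm:var}. For $f\in C_c^\infty(\R^{\ell-1})$ put
\[
\Omega_N(f):=\{\alpha\in[0,1]:|R_\ell^N(\alpha,f)-\E(f)|>2N^{-\delta/4}\}.
\]
The derivative of $R_\ell^N(\alpha,f)$ in $\alpha$ is $O(N^{\ell+d})$. Put $L:=\ell+d+1$, and divide $[0,1]$ into $N^L$ equal intervals. On any interval that meets $\Omega_N(f)$, the deviation $|R_\ell^N-\E(f)|$ exceeds $N^{-\delta/4}$ throughout. By Theorem \ref{thm:var}(i), there are $O(N^{L-\delta/2})$ such intervals.

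Let $N_m:=\lfloor e^{\sqrt m}\rfloor$. The series $\sum_mN_m^{L-\delta/2-Lt}$ converges for every $t>1-\delta/(2L)$. Therefore
\[
\dim_H\limsup_{m\to\infty}\Omega_{N_m}(f)\le1-\frac{\delta}{2L}.
\]
This bound does not depend on $f$. Choose a countable family of test functions that determines vague convergence of positive measures on $\R^{\ell-1}$, and let $\Omega$ be the union of the corresponding limsup sets. Then $\dim_H\Omega<1$. For $\alpha\notin\Omega$, the positive measures $R_\ell^{N_m}(\alpha,\cdot)$ converge vaguely to Lebesgue measure.

It remains to pass to all $N$, which is done by the usual sandwiching argument, as in \cite{TY}. Let $f\ge0$ be continuous with compact support, and write $f_t(\vect x):=f(t\vect x)$. For $N_m\le N<N_{m+1}$,
\[
\frac{N_m}{N}R_\ell^{N_m}(\alpha,f_{N/N_m})\le R_\ell^N(\alpha,f)\le\frac{N_{m+1}}{N}R_\ell^{N_{m+1}}(\alpha,f_{N/N_{m+1}}).
\]
Since $N_{m+1}/N_m\to1$, the dilated functions tend uniformly to $f$, with supports in a fixed compact set. For $\alpha\notin\Omega$ both outer terms therefore tend to $\E(f)$. By linearity, $R_\ell^N(\alpha,f)\to\E(f)$ for every test function $f$. \qed

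\end{document}
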